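\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp spectral continuity]{Sharp spectral continuity estimates for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Gubkin proved a two-sided weighted $L^1$-estimate for the spectral map of half-line Dirac operators with $L^2$-potentials, assuming that the exponential weight decays fast enough in terms of the potentials. We remove this assumption and obtain the estimate in all weighted $L^p$-norms. We find the optimal constant exactly for the inverse problem, and asymptotically for the direct problem in $L^1$. The first constant grows exponentially with the squared norm of the potentials, and the second one only linearly. We also answer a question of Bessonov and Gubkin on Schur's algorithm.
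\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A Dirac operator on $\R_+=[0,\infty)$ with a square summable potential is determined by its Schur function, and each of these two objects depends continuously on the other. The first uniform two-sided form of this continuity was found by Bessonov and Gubkin \cite{BG} in a perturbative regime. In this paper we establish it in the whole range of parameters and study the best possible constants.

\subsection{Dirac operators}
We keep the normalizations of \cite{BG}. For $q\in L^2(\R_+)$ consider the system
\begin{equation}\label{dirac}
JX'+QX=zX,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}\Im q&\Re q\\ \Re q&-\Im q\end{pmatrix}.
\end{equation}
Let $N=(n_{jk})$ be its matrix solution with $N(0,z)=I$. The Weyl function and the Schur function of $q$ are defined in the upper half-plane $\C_+$ by
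$$
m_q(z)=\lim_{x\to\infty}\frac{n_{22}(x,z)}{n_{21}(x,z)},\qquad f_q=\frac{m_q-i}{m_q+i}.
$$
We use the following consequence of the Sylvester--Winebrenner theorem \cite{SW,Den06}, see \cite[Sections 1.2 and 4.1]{BG}:
\begin{equation}\label{cont}
\text{\it the map } q\mapsto f_q \text{ \it is continuous from } L^2(\R_+) \text{ \it to the Hardy space } H^2(\C_+).
\end{equation}
In particular, there is a unique $\phi_q\in L^2(\R_+)$ such that
$$
f_q=\Lc\phi_q,\qquad\text{where}\quad (\Lc\gamma)(z)=\int_0^\infty\gamma(t)e^{2izt}\,dt .
$$
For $A>0$ and $1\le p\le\infty$ put $\|h\|_{L^p_{2A}}=\|e^{-2At}h(t)\|_{L^p(\R_+)}$. The Wiener-type norm of \cite{BG} is $\|f\|_{W^1_A}=\int_0^\infty|\hat f(\xi)|e^{-A\xi}d\xi$, where $\hat f$ is the unitary Fourier transform. Since $\phi_q(t)=\sqrt{2/\pi}\,\hat f_q(2t)$, we have
\begin{equation}\label{norms}
\|f_q-f_{\tilde q}\|_{W^1_A}=\sqrt{2\pi}\,\|\phi_q-\phi_{\tilde q}\|_{L^1_{2A}}.
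\end{equation}

\subsection{Bessonov--Gubkin theorem}
In this notation, the main result of \cite{BG} reads as follows.
\begin{Thm}[Bessonov--Gubkin]\label{tBG}
If $q,\tilde q\in L^2(\R_+)$ and $A\ge12\max(\|q\|_{L^2}^2,\|\tilde q\|_{L^2}^2)$, then
$$
\tfrac12\|q-\tilde q\|_{L^1_{2A}}\le\|\phi_q-\phi_{\tilde q}\|_{L^1_{2A}}\le2\|q-\tilde q\|_{L^1_{2A}}.
$$
\end{Thm}
All norms here are finite for every $A>0$. It is therefore natural to ask whether a two-sided estimate holds for every $A>0$, and with which constants.

\subsection{The main result}
The answer to the first question is affirmative.
\begin{Thm}\label{tMain}
Let $q,\tilde q\in L^2(\R_+)$, $A>0$, $1\le p\le\infty$, and set $\kappa=(\|q\|_{L^2}^2+\|\tilde q\|_{L^2}^2)/(2A)$. Then
\begin{equation}\label{main}
e^{-\kappa}\|q-\tilde q\|_{L^p_{2A}}\le\|\phi_q-\phi_{\tilde q}\|_{L^p_{2A}}\le(1+\kappa)\|q-\tilde q\|_{L^p_{2A}}.
\end{equation}
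\end{Thm}
Under the assumption of Theorem \ref{tBG} we have $\kappa\le1/12$, so the constants $1/2$ and $2$ improve to $0.92$ and $13/12$. For $p=2$, the middle term in \eqref{main} equals $\pi^{-1/2}\|f_q-f_{\tilde q}\|_{L^2(\R+iA)}$. We deduce Theorem \ref{tMain} from a pair of pointwise inequalities in which $A$ and $p$ do not appear.
\begin{Thm}\label{tPoint}
Let $q,\tilde q\in L^2(\R_+)$. Put $\delta=q-\tilde q$, $\psi=\phi_q-\phi_{\tilde q}$, and $\sigma=\|q\|_{L^2}^2+\|\tilde q\|_{L^2}^2$. Then for almost all $t>0$ we have
\begin{align}
|\psi(t)-\ov{\delta(t)}|&\le\sigma\int_0^t|\delta(x)|\,dx,\label{pdir}\\
|\psi(t)-\ov{\delta(t)}|&\le\int_0^tk_\sigma(t-x)|\psi(x)|\,dx,\qquad k_\sigma(t)=\sum_{n\ge1}\frac{\sigma^nt^{n-1}}{n!\,(n-1)!}.\label{pinv}
\end{align}
\end{Thm}
In terms of the modified Bessel function, $k_\sigma(t)=\sqrt{\sigma/t}\,I_1(2\sqrt{\sigma t})$.

\subsection{Optimal constants}
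Given $\kappa>0$, let $c_p(\kappa)$ be the largest and $C_p(\kappa)$ the smallest number such that
$$
c_p(\kappa)\|q-\tilde q\|_{L^p_{2A}}\le\|\phi_q-\phi_{\tilde q}\|_{L^p_{2A}}\le C_p(\kappa)\|q-\tilde q\|_{L^p_{2A}}
$$
whenever $\|q\|_{L^2}^2+\|\tilde q\|_{L^2}^2\le2A\kappa$. These numbers do not depend on $A$, because the potential $\tau q(\tau\,\cdot)$, $\tau>0$, corresponds to the function $\tau\phi_q(\tau\,\cdot)$.
\begin{Thm}\label{tSharp}
For every $\kappa>0$ the following assertions hold.
\begin{itemize}
\item[$(a)$] $c_p(\kappa)=e^{-\kappa}$ for all $1\le p\le\infty$.
\item[$(b)$] We have
$$
\max\Bigl(2-e^{-\kappa},\ \frac\kappa8+\frac{\sqrt\kappa}2+\frac12\Bigr)\le C_1(\kappa)\le\min\Bigl(1+\kappa,\ \frac\kappa8+2\sqrt\kappa+1\Bigr).
$$
Thus $C_1(\kappa)=1+\kappa+O(\kappa^2)$ as $\kappa\to0$, and $C_1(\kappa)=\kappa/8+O(\sqrt\kappa)$ as $\kappa\to\infty$.
\item[$(c)$] $\frac1{100}(1+\kappa^{1/p})\le C_p(\kappa)\le1+22\kappa^{1/p}$ for all $1\le p\le2$.
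\end{itemize}
\end{Thm}
In our extremal examples both potentials satisfy $\|\cdot\|_{L^2}^2\le A\kappa$. So the theorem remains true if the size of a pair is measured by the maximum, as in Theorem \ref{tBG}. We do not determine the exact value of $C_1(\kappa)$ for a fixed $\kappa$, nor the order of growth of $C_p(\kappa)$ for $p>2$.

\subsection{Historical remarks}
The function $\phi_q$ is a Dirac counterpart of Simon's $A$-amplitude \cite{Sim99}, see also \cite{Sakh}. For Schr\"odinger operators with locally bounded potentials, Gesztesy and Simon \cite{GS00} bounded the $A$-amplitude pointwise by a Bessel function. On finite intervals, continuity and Lipschitz results for Dirac systems can be found in \cite[Section 6]{Den06} and \cite{Hr11,LM}. Energy estimates along characteristics are a standard tool in one-dimensional inverse problems, see Symes \cite{Symes}, and Lemma \ref{lDir} below uses this idea.

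Theorem \ref{tBG} was proved by discretization and an induction along Schur's algorithm, which needs smallness. We work instead with two exact identities that express $\psi$ and $\delta$ through each other by means of products of solutions. Identities of this type are classical, compare the squared eigenfunction expansions \cite{Kaup} and the method of spectral mappings \cite{Yurko}. The contour integration in Lemma \ref{lPl} follows the usual proof of the nonlinear Plancherel identity \cite{TT}. The new ingredients are the bounds for the kernels of the two identities, the decomposition of the Weyl solution in Section \ref{sUp}, and the extremal examples.

\subsection{Schur's algorithm}
Let $F$ be an analytic function from the unit disk $\D$ to itself that is not a finite Blaschke product. Its Schur iterates $F_n$ and recurrence coefficients $\alpha_n=F_n(0)$ are defined by $F_0=F$ and $zF_{n+1}=(F_n-\alpha_n)/(1-\bar\alpha_nF_n)$. Put $\eta(F)=\prod_n(1-|\alpha_n|^2)$ and $\|F\|_r=\sum_kr^k|\hat F(k)|$, where $\hat F(k)$ are the Taylor coefficients.
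\begin{Thm}\label{tSchur}
Let $F,\tilde F$ be such that $\eta=\min(\eta(F),\eta(\tilde F))>0$. Take $r\in(0,1)$ and set $\kappa=\log(1/\eta)/(1-r)$. Then
$$
\frac{e^{-3\kappa}}{1+3\kappa}\sum_{n\ge0}r^n|\alpha_n-\tilde\alpha_n|\le\|F-\tilde F\|_r\le e^\kappa(1+2\kappa)\bigl(1+\sqrt{\kappa/2}\bigr)^2\sum_{n\ge0}r^n|\alpha_n-\tilde\alpha_n|.
$$
\end{Thm}
In \cite[Section 3.1]{BG} such an estimate is proved for $\kappa\le1/12$, and it is asked whether $12$ can be replaced by an arbitrary positive number at the cost of changing the constants. Theorem \ref{tSchur} shows that it can. We do not claim that its constants are optimal.

\subsection{Plan of the paper}
Section \ref{s2} contains the two identities. In Section \ref{s3} we estimate their kernels and prove Theorems \ref{tPoint} and \ref{tMain}. Theorem \ref{tSharp} is proved in Section \ref{s4}, and Theorem \ref{tSchur} in Section \ref{s5}.

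\section{Two identities for a pair of potentials}\label{s2}
Throughout the paper, $z=\lambda+iy$ and $s=-2iz$. A prime denotes the derivative in $x$, and a tilde marks objects built from $\tilde q$. The symbols $\delta,\psi,\sigma$ have the same meaning as in Theorem \ref{tPoint}. We write
$$
E=\int_0^\infty|q|^2,\qquad E_-(x)=\int_0^x|q|^2,\qquad E_+(x)=E-E_-(x).
$$
For a function $G$ on $\R$ put $\langle G\rangle=\frac1\pi\,\mathrm{p.v.}\!\int_\R G\,d\lambda$ and $\|G\|^2=\langle|G|^2\rangle$. Then $\|\Lc\gamma\|=\|\gamma\|_{L^2}$. A potential is called \emph{regular} if it belongs to $C_c^\infty(0,\infty)$.

\subsection{Solutions of the Dirac system}
Let $q\in L^2(\R_+)$ have compact support, and let $y\ge0$. The substitution $(u_1,u_2)=e^{-izx}(X_1-iX_2,\,X_1+iX_2)$ turns \eqref{dirac} into
\begin{equation}\label{sys}
u_1'=-qu_2,\qquad u_2'=-2izu_2-\bar qu_1.
\end{equation}
Every solution satisfies $(|u_1|^2-|u_2|^2)'=-4y|u_2|^2$. Let $j=(j_1,j_2)$ be the solution equal to $(1,0)$ for large $x$. It is entire in $z$, and $|j_1|^2-|j_2|^2\ge1$, with equality for $y=0$. From now on we denote
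$$
T(z)=\frac1{j_1(0,z)},\qquad u=Tj,\qquad f_x=\frac{j_2(x,\cdot)}{j_1(x,\cdot)}.
$$
For $y>0$ the solution $X$ corresponding to $u$ is square integrable, so $X(0)$ is proportional to $(m_q,-1)$. Hence $u(0,z)=(1,f_q(z))$. In the same way, $f_x$ is the Schur function of $q(x+\cdot)$. For $y\ge0$ we have
\begin{equation}\label{basic}
|T|\le1,\qquad|f_x|<1,\qquad|u_1|^2-|u_2|^2\le1,\qquad4y\int_0^\infty|u_2|^2dx\le1.
\end{equation}
On the real line, $|u_1|^2-|u_2|^2=|T|^2=1-|f_q|^2$.

Next, define $a(x,z)$ and $b(x,z)$ by
\begin{equation}\label{ab}
a'=\bar qb,\qquad b'=2izb+qa,\qquad a(0,z)=1,\quad b(0,z)=0.
\end{equation}
Differentiation shows that $|a|^2-|b|^2\ge1$, with equality for $y=0$, and that
\begin{equation}\label{wr}
au_1+bu_2=1.
\end{equation}
For real $z=\lambda$, both $(\bar a,-\bar b)$ and $e^{-2i\lambda x}(-b,a)$ solve \eqref{sys}. Comparing the values at $x=0$, we get
\begin{equation}\label{real}
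u_1=\bar a-e^{-2i\lambda x}f_qb,\qquad u_2=-\bar b+e^{-2i\lambda x}f_qa.
\end{equation}

\subsection{Auxiliary lemmas}
\begin{Lem}\label{lAs}
Let $q$ be regular. As $|z|\to\infty$ in $\ov{\C_+}$, the following relations hold uniformly in $x$, up to errors $O(|s|^{-2})$:
\begin{gather*}
j_1=1+\frac{E_+(x)}s,\qquad T=1-\frac Es,\qquad u_1=1-\frac{E_-(x)}s,\qquad u_2=\frac{\ov{q(x)}}s,\\
a=1+\frac{E_-(x)}s,\qquad b=\frac{q(x)}s.
\end{gather*}
\end{Lem}
\begin{proof}
We have $j_1=1+\int_x^\infty qj_2\,dr$ and $j_2=\int_x^\infty e^{-s(r-x)}\bar qj_1\,dr$. So $j$ is uniformly bounded by Gronwall's inequality. Integration by parts gives
$$
j_2=\frac{\bar qj_1}s+\frac1s\int_x^\infty e^{-s(r-x)}(\bar q'j_1-|q|^2j_2)\,dr.
$$
Thus $j_2=O(1/s)$ and $j_1=1+O(1/s)$. Substituting this back and integrating by parts once more, we get $j_2=\bar q/s+O(s^{-2})$. The formulas for $j_1$, $T$, $u$ follow. The same argument applies to the equations $a=1+\int_0^x\bar qb\,dr$ and $b=\int_0^xe^{-s(x-r)}qa\,dr$, because $q$ vanishes near $0$.
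\end{proof}

\begin{Lem}\label{lMean}
Let $G$ be analytic in $\C_+$ and continuous in $\ov{\C_+}$, with $G=c/s+O(|s|^{-2})$ at infinity. Then $\langle G\rangle=c/2$, and $G=\Lc\gamma$ for a bounded continuous function $\gamma\in L^2(\R_+)$.
\end{Lem}
\begin{proof}
The function $G_0=G-c/(1+s)$ is $O((1+|z|)^{-2})$ in $\ov{\C_+}$. So $t\mapsto\langle e^{-2i\lambda t}G_0\rangle$ is bounded and continuous, and it vanishes for $t\le0$ by Cauchy's theorem. It remains to note that $1/(1+s)=\Lc(e^{-t})$ and $\langle1/(1+s)\rangle=1/2$.
\end{proof}

For regular $q,\tilde q$ we can now define kernels $v_i(x,t)$, $K_i(x,t)$, $R_i(x,t)$ by
\begin{align*}
u_1&=1+\Lc v_1(x,\cdot),& u_1\tilde u_1&=1+\Lc K_1(x,\cdot),& a\tilde a&=1+\Lc R_1(x,\cdot),\\
u_2&=\Lc v_2(x,\cdot),& u_2\tilde u_2&=\Lc K_2(x,\cdot),& b\tilde b&=\Lc R_2(x,\cdot).
\end{align*}
They are bounded and jointly continuous, because the estimates in Lemma \ref{lAs} are uniform in $x$.

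\subsection{The direct and inverse identities}
\begin{Prop}\label{pDir}
For compactly supported $q,\tilde q\in L^2(\R_+)$ and $z\in\C_+$ we have
\begin{equation}\label{dirz}
f_q(z)-f_{\tilde q}(z)=\int_0^\infty e^{2izx}\bigl(\bar\delta\,u_1\tilde u_1-\delta\,u_2\tilde u_2\bigr)\,dx.
\end{equation}
If $q,\tilde q$ are regular, then
\begin{equation}\label{dirt}
\psi=\bar\delta+\K_1\bar\delta-\K_2\delta,\qquad\text{where}\quad(\K_ih)(t)=\int_0^tK_i(x,t-x)h(x)\,dx.
\end{equation}
\end{Prop}
\begin{proof}
The function $\mathcal W=e^{2izx}(u_2\tilde u_1-u_1\tilde u_2)$ equals $f_q-f_{\tilde q}$ at $x=0$ and vanishes for large $x$. By \eqref{sys}, $-\mathcal W'$ is the integrand in \eqref{dirz}. Inverting $\Lc$ in \eqref{dirz}, we get \eqref{dirt}.
\end{proof}

\begin{Prop}\label{pInv}
For regular $q,\tilde q$ and $x\ge0$ we have
\begin{equation}\label{invt}
\ov{\delta(x)}=\psi(x)+\int_0^xR_1(x,t)\psi(x-t)\,dt+\ov{\int_0^xR_2(x,t)\psi(x-t)\,dt}.
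\end{equation}
\end{Prop}
\begin{proof}
Fix $x$ and put
$$
g=f_q-f_{\tilde q},\qquad G_1=u_2\tilde a-a\tilde u_2,\qquad G_2=u_1\tilde b-b\tilde u_1.
$$
By Lemmas \ref{lAs} and \ref{lMean}, $\langle G_1\rangle=\ov{\delta(x)}/2$ and $\langle G_2\rangle=-\delta(x)/2$. On the real line, \eqref{real} gives
$$
G_1=e^{-2i\lambda x}g\,a\tilde a+a\ov{\tilde b}-\bar b\tilde a,\qquad G_2=-e^{-2i\lambda x}g\,b\tilde b+\bar a\tilde b-b\ov{\tilde a}.
$$
The terms without $g$ cancel in $G_1-\ov{G_2}$. Therefore
$$
\ov{\delta(x)}=\langle G_1-\ov{G_2}\rangle=\langle e^{-2i\lambda x}g\,a\tilde a\rangle+\ov{\langle e^{-2i\lambda x}g\,b\tilde b\rangle}.
$$
Here $g=\Lc\psi$ is $O(\lambda^{-2})$, since $q(0)=\tilde q(0)=0$. So \eqref{invt} follows by Fourier inversion.
\end{proof}

\section{Spectral continuity estimates for all weights}\label{s3}
In Sections \ref{sKd} and \ref{sKi} the potentials are regular.

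\subsection{Estimates for the direct problem}\label{sKd}
We start with bounds of Plancherel type that hold at every point $x$.
\begin{Lem}\label{lPl}
For every $x\ge0$ we have
\begin{gather}
\|u_1-1\|^2\le E_-(x),\qquad\|u_2\|^2\le E_+(x),\label{pl1}\\
\|2u_1-1-T\|^2\le E,\qquad\|T-1\|^2\le E,\qquad\|f_x\|^2\le E.\label{pl2}
\end{gather}
\end{Lem}
\begin{proof}
All functions below are considered on $\R$. Put $H=|au_1|^2-|bu_2|^2$. Since $|a|^2-|b|^2=1$ and $|u_1|^2-|u_2|^2=|T|^2$, we have
$$
H=|u_1|^2+|bT|^2=|u_2|^2+|aT|^2.
$$
On the other hand, \eqref{wr} gives $H=\Re(au_1-bu_2)=1-2\Re(bu_2)$. By Lemmas \ref{lAs} and \ref{lMean},
$$
\langle H-1\rangle=0,\qquad\langle1-u_1\rangle=\frac{E_-}2,\qquad\langle1-aT\rangle=\frac{E_+}2,\qquad\langle1-T\rangle=\frac E2.
$$
Hence \eqref{pl1} follows by integrating the identities
\begin{align*}
|u_1-1|^2+|bT|^2&=(H-1)+2\Re(1-u_1),\\
|u_2|^2+|aT-1|^2&=(H-1)+2\Re(1-aT).
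\end{align*}
Next, let $F=e^{-2i\lambda x}f_q$. We have $|F|^2+|T|^2=1$, and $u_1+Fb=\bar a$ by \eqref{real}. Therefore
\begin{align*}
|2u_1-1-T|^2+|2b\bar T-\bar F|^2&=4H-4\Re u_1-4\Re\bigl((u_1+Fb)\bar T\bigr)+2+2\Re T\\
&=4(H-1)+4\Re(1-u_1)+4\Re(1-aT)-2\Re(1-T).
\end{align*}
Applying $\langle\cdot\rangle$ to the last expression, we get $2E_-+2E_+-E=E$. This proves the first bound in \eqref{pl2}.

Finally, $|1-1/j_1|^2+|f_x|^2=2\Re(1-1/j_1)$ and $\langle1-1/j_1\rangle=E_+(x)/2$. This gives the last bound in \eqref{pl2}, and also the second one if we take $x=0$.
\end{proof}

\begin{Lem}\label{lDir}
We have $|K_1(x,t)|+|K_2(x,t)|\le\sigma$ for all $x,t\ge0$.
\end{Lem}
\begin{proof}
Inverting $\Lc$ in the equations $u_1=1-\int_0^xqu_2\,dr$ and $u_2=\int_x^\infty e^{2iz(r-x)}\bar qu_1\,dr$, we obtain
\begin{align}
v_1(x,t)&=-\int_0^xq(r)v_2(r,t)\,dr,\label{v1}\\
v_2(x,t)&=\ov{q(x+t)}+\int_x^{x+t}\ov{q(r)}\,v_1(r,x+t-r)\,dr.\notag
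\end{align}
So the derivative of $|v_1|^2$ in the direction $(1,0)$ and the derivative of $|v_2|^2$ in the direction $(1,-1)$ are both equal to $-2\Re(qv_2\bar v_1)$. We integrate this function over $[0,x]\times[0,t]$ along each of the two families of lines. Put $V_i=\int_0^t|v_i(x,\tau)|^2d\tau$. Since $v_1(0,\cdot)=0$ and $v_2(\cdot,0)=\bar q$, the result is
$$
V_1=V_2-\int_0^t|v_2(0,\tau)|^2d\tau-\int_0^x|v_2(r,t)|^2dr+E_-(x).
$$
Together with \eqref{v1}, this yields
$$
|v_1(x,t)|\le\frac12E_-(x)+\frac12\int_0^x|v_2(r,t)|^2dr\le E_-(x)+\frac{V_2-V_1}2.
$$
We have $K_1=v_1+\tilde v_1+v_1*\tilde v_1$ and $K_2=v_2*\tilde v_2$, with convolutions taken in $t$. Moreover, $|v_i*\tilde v_i|(x,t)\le(V_i+\tilde V_i)/2$. When we add these bounds, $V_1$ and $\tilde V_1$ cancel:
$$
|K_1|+|K_2|\le E_-(x)+V_2+\tilde E_-(x)+\tilde V_2.
$$
By \eqref{pl1}, $V_2\le E_+(x)$ and $\tilde V_2\le\tilde E_+(x)$. The lemma follows.
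\end{proof}

\subsection{Estimates for the inverse problem}\label{sKi}
\begin{Lem}\label{lInv}
We have $|R_1(x,t)|+|R_2(x,t)|\le k_\sigma(t)$ for all $x,t\ge0$.
\end{Lem}
\begin{proof}
Put $P_1=a\tilde a$ and $P_2=b\tilde b$. By \eqref{ab},
\begin{align*}
P_1'&=\bar q\,b\tilde a+\ov{\tilde q}\,a\tilde b,& (a\tilde b)'&=2iz\,a\tilde b+\tilde qP_1+\bar qP_2,\\
P_2'&=4izP_2+q\,a\tilde b+\tilde q\,b\tilde a,& (b\tilde a)'&=2iz\,b\tilde a+qP_1+\ov{\tilde q}P_2.
\end{align*}
Eliminating $a\tilde b$ and $b\tilde a$, we get the Volterra system
\begin{align*}
P_1(x)&=1+\iint_{0<\xi<r<x}e^{2iz(r-\xi)}\bigl(c_{11}P_1(\xi)+c_{12}P_2(\xi)\bigr)\,d\xi\,dr,\\
P_2(x)&=\iint_{0<\xi<r<x}e^{2iz(2x-r-\xi)}\bigl(c_{21}P_1(\xi)+c_{22}P_2(\xi)\bigr)\,d\xi\,dr,
\end{align*}
where
$$
c_{11}=\ov{c_{22}}=\ov{q(r)}q(\xi)+\ov{\tilde q(r)}\tilde q(\xi),\qquad c_{21}=\ov{c_{12}}=q(r)\tilde q(\xi)+\tilde q(r)q(\xi).
$$
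Let $w=|q|^2+|\tilde q|^2$ and $\sigma_x=\int_0^xw$. Then $|c_{ik}|\le(w(r)+w(\xi))/2$.

We solve the system by iterations. The $n$-th term of the resulting series has the form $(\Lc\mu_{1,x}^n,\Lc\mu_{2,x}^n)$ for some measures on $\R_+$. Let $\nu_0$ be the unit point mass at $0$, and let $\nu_n=\frac{t^{n-1}}{(n-1)!}dt$ for $n\ge1$. We claim that
\begin{equation}\label{ind}
|\mu_{1,x}^n|+|\mu_{2,x}^n|\le\frac{\sigma_x^n}{n!}\,\nu_n.
\end{equation}
This is clear for $n=0$. Suppose that it holds for some $n$, and put $\omega(x)=w(x)\sigma_x^n/n!$. For $\xi<r$ we have $\sigma_\xi\le\sigma_r$, hence
$$
|c_{ik}|\,\frac{\sigma_\xi^n}{n!}\le\frac{\omega(r)+\omega(\xi)}2.
$$
It follows that
$$
|\mu_{1,x}^{n+1}|+|\mu_{2,x}^{n+1}|\le(\rho_1+\rho_2)*\nu_n.
$$
Here $\rho_1$ and $\rho_2$ are the images of the measure $\frac12(\omega(r)+\omega(\xi))\,d\xi\,dr$ on $\{0<\xi<r<x\}$ under the maps $\tau=r-\xi$ and $\tau=2x-r-\xi$, respectively.

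Extend $\omega$ by zero outside $[0,x]$. On a level set of the first map we have $r>\tau$ and $\xi<x-\tau$. On a level set of the second map we have $x-\tau<\xi<x-\tau/2<r$. So the densities satisfy
$$
\rho_1(\tau)\le\frac12\int_0^x\omega+\frac12\int_{-\infty}^{x-\tau}\omega,\qquad\rho_2(\tau)\le\frac12\int_{x-\tau}^x\omega.
$$
Thus $\rho_1+\rho_2\le\int_0^x\omega=\sigma_x^{n+1}/(n+1)!$ on $\R_+$. Since $\chi_{\R_+}*\nu_n=\nu_{n+1}$, this proves \eqref{ind} for $n+1$. Summing \eqref{ind} over $n\ge1$ completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{tPoint} and \ref{tMain}}\label{sProof}
For regular potentials, \eqref{pdir} follows from \eqref{dirt} and Lemma \ref{lDir}, and \eqref{pinv} follows from \eqref{invt} and Lemma \ref{lInv}.

In the general case, approximate $q$ and $\tilde q$ in $L^2(\R_+)$ by regular potentials without increasing their norms. By \eqref{cont}, the corresponding functions $\psi$ converge in $L^2(\R_+)$. So the right-hand sides of \eqref{pdir} and \eqref{pinv} converge for every $t$, and the left-hand sides converge almost everywhere along a subsequence. This proves Theorem \ref{tPoint}.

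Convolution with a function $k\ge0$ on $\R_+$ has norm at most $\int_0^\infty k(t)e^{-2At}dt$ on $L^p_{2A}$. We have
$$
\int_0^\infty\sigma e^{-2At}dt=\kappa,\qquad\int_0^\infty k_\sigma(t)e^{-2At}dt=\sum_{n\ge1}\frac{\kappa^n}{n!}=e^\kappa-1.
$$
Hence \eqref{pdir} gives the right inequality in \eqref{main}, and \eqref{pinv} gives the left one.\qed

\section{Optimal constants}\label{s4}

\subsection{Long flat potentials}
The inverse problem is least stable behind a long and weak barrier.
\begin{Lem}\label{lFlat}
We have $c_p(\kappa)\le e^{-\kappa}$ for $1\le p\le\infty$, and $C_1(\kappa)\ge2-e^{-\kappa}$.
\end{Lem}
\begin{proof}
Let $q$ be regular and supported in $[0,L]$, with $E<A\kappa$. Write $a,b$ for the values of the solutions of \eqref{ab} at $x=L$. Then $T=1/a$ by \eqref{wr}. By Lemmas \ref{lAs} and \ref{lMean}, the functions $T^2-1$ and $b/a$ belong to $\Lc(L^1_{2A})$. Write $T^2=1+\Lc\gamma$ and $\K h=h+\gamma*h$.

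Take a bounded compactly supported function $h$ on $\R_+$. Put $q_\eps=q+\eps\bar h(\cdot-L)$ and $F=f_{\eps\bar h}$. By \eqref{wr}, the solution $u$ for $q_\eps$ equals $(1,F)/(a+bF)$ at $x=L$. The solution for $q$ equals $(T,0)$ there. The function $\mathcal W$ from the proof of Proposition \ref{pDir} is constant on $[0,L]$ for this pair. Hence
$$
f_{q_\eps}-f_q=e^{2izL}\frac{T^2F}{1+(b/a)F}.
$$
By \eqref{pdir} applied to the pair $(\eps\bar h,0)$, we have $\phi_{\eps\bar h}=\eps h+O(\eps^3)$ uniformly on $\R_+$. Expanding the denominator in a geometric series and using Young's inequality, we get
$$
\phi_{q_\eps}-\phi_q=\eps(\K h)(\cdot-L)+O(\eps^2)\quad\text{in }L^p_{2A}.
$$
Letting $\eps\to0$, we conclude that
\begin{equation}\label{lin}
c_p(\kappa)\|h\|_{L^p_{2A}}\le\|\K h\|_{L^p_{2A}}\le C_p(\kappa)\|h\|_{L^p_{2A}}.
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(0,1)$ and put $\chi_n(t)=\chi(t/n)$, $h=e^{2At}\chi_n$. Then, as $n\to\infty$,
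$$
\|\K h-T(iA)^2h\|_{L^p_{2A}}\le\int_0^\infty|\gamma(\tau)|e^{-2A\tau}\|\chi_n(\cdot-\tau)-\chi_n\|_{L^p}\,d\tau=o(\|h\|_{L^p_{2A}}).
$$
So \eqref{lin} gives $c_p(\kappa)\le|T(iA)|^2$. If instead $p=1$ and $h$ runs over an approximate identity, \eqref{lin} gives
$$
C_1(\kappa)\ge1+\|\gamma\|_{L^1_{2A}}\ge1+|1-T(iA)^2|.
$$

The number $T(iA)$ depends continuously on $q\in L^2[0,L]$. Therefore both bounds remain true for the potential equal to $\sqrt{A\kappa/L}$ on $[0,L]$ and to zero elsewhere. For this potential, \eqref{ab} at $z=iA$ becomes $a''+2Aa'=(A\kappa/L)a$, $a(0)=1$, $a'(0)=0$. Thus
$$
\frac1{T(iA)}=e^{-AL}\Bigl(\cosh\mu L+\frac A\mu\sinh\mu L\Bigr),\qquad\mu=\sqrt{A^2+A\kappa/L}.
$$
This tends to $e^{\kappa/2}$ as $L\to\infty$, and the lemma follows.
\end{proof}

\subsection{Resonant potentials}
For large $\kappa$, the constant in the direct problem is governed by potentials that trap the Weyl solution near a point. For real $q$, put $\Gamma(x)=u_1(x,i)^2+u_2(x,i)^2$.
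\begin{Lem}\label{lKink}
For every $\E>0$ there are a real compactly supported potential $q$ and a point $x_0>0$ such that
$$
\|q\|_{L^2}^2<\E,\qquad\|q\|_{L^\infty}\le2\E+8,\qquad\Gamma(x_0)>\frac\E8+\frac{\sqrt\E}2+\frac12.
$$
\end{Lem}
\begin{proof}
Let $\theta$ be a real Lipschitz function with compact support in $(0,\infty)$, and let $q=\sinh2\theta-\theta'$. Substitution into \eqref{sys} shows that
$$
u(x,i)=(\cosh\theta,\sinh\theta)\exp\Bigl(-2\int_0^x\sinh^2\theta\Bigr).
$$
Since $\int\theta'\sinh2\theta=0$, we get
\begin{equation}\label{theta}
\|q\|_{L^2}^2=\int(\theta'^2+\sinh^22\theta),\qquad\Gamma(x)=\cosh2\theta(x)\exp\Bigl(-4\int_0^x\sinh^2\theta\Bigr).
\end{equation}

Put $\zeta=\sqrt{\E+4}$ and define $B>1$ by $8B^2=\zeta^2+2\zeta$, so that $\sqrt{1+8B^2}=\zeta+1$. Let $\Theta$ be the positive continuous function on $\R$ with $\cosh\Theta(0)=B$ and
$$
\Theta'=2\sinh\Theta\sqrt{\cosh^2\Theta+8B^2}\quad(x<0),\qquad\Theta'=-\sinh2\Theta\quad(x>0).
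$$
It tends to zero at $\pm\infty$. Moreover, $|\Theta'|+\sinh2\Theta\le8B^2\le2\E+8$. The substitution $w=\cosh\Theta$ gives
\begin{align*}
\int_{-\infty}^0(\Theta'^2+\sinh^22\Theta)&=\int_1^B\frac{4w^2+16B^2}{\sqrt{w^2+8B^2}}\,dw=6B^2-2(\zeta+1),\\
\int_0^\infty(\Theta'^2+\sinh^22\Theta)&=2B^2-2,\\
4\int_{-\infty}^0\sinh^2\Theta&=\int_1^B\frac{2\,dw}{\sqrt{w^2+8B^2}}=2\log\frac{4B}{\zeta+2}.
\end{align*}
The first two integrals add up to $\zeta^2-4=\E$. Furthermore,
$$
\cosh2\Theta(0)\exp\Bigl(-4\int_{-\infty}^0\sinh^2\Theta\Bigr)=\frac{(2B^2-1)(\zeta+2)^2}{16B^2}=\frac\E8+\frac12+\frac{\E+2}{2\sqrt{\E+4}}.
$$
The last fraction is strictly larger than $\sqrt\E/2$. In view of \eqref{theta}, it remains to take $\theta(x)=\max(\Theta(x-x_0)-\eps,0)$, first choosing $\eps$ small and then $x_0$ large.
\end{proof}

\begin{Lem}\label{lLow}
We have $C_1(\kappa)\ge\kappa/8+\sqrt\kappa/2+1/2$. For $1\le p\le2$, we have $C_p(\kappa)\ge(1+\kappa^{1/p})/100$.
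\end{Lem}
\begin{proof}
Take $q$ and $x_0$ from Lemma \ref{lKink}. Let $I=[x_0,x_0+d]$ and $q_\eps=q+i\eps\chi_I$. For small $\eps>0$ we still have $\|q_\eps\|_{L^2}^2<\E$. Put $\psi=\phi_{q_\eps}-\phi_q$. By \eqref{dirz},
\begin{equation}\label{test}
\Bigl|\int_0^\infty\psi(t)e^{-2t}dt\Bigr|=|f_{q_\eps}(i)-f_q(i)|=\eps\int_Ie^{-2x}\Gamma(x)\,dx+o(\eps).
\end{equation}

First let $A=1$ and $\E=\kappa$. The left-hand side of \eqref{test} is at most $C_1(\kappa)\,\eps\int_Ie^{-2x}dx$. Letting $\eps\to0$ and then $d\to0$, we get $C_1(\kappa)\ge\Gamma(x_0)$. This is the first claim.

Now let $A=1/2$, $\E=\kappa/2$, and $d=1/(2\kappa+18)$. By \eqref{pdir}, $\psi$ vanishes on $[0,x_0]$. So, by H\"older's inequality, the left-hand side of \eqref{test} is at most
$$
e^{-x_0}\|\psi\|_{L^p_1}\le C_p(\kappa)\,\eps\,e^{-2x_0}d^{1/p}.
$$
From \eqref{sys} we get $\Gamma'=4u_2^2-4qu_1u_2\ge-2(\kappa+8)\Gamma$. Hence $e^{-2x}\Gamma(x)\ge e^{-1}e^{-2x_0}\Gamma(x_0)$ on $I$. Since $\Gamma(x_0)\ge(\kappa+8)/16$, we obtain
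$$
C_p(\kappa)\ge\frac{\kappa+8}{16e}\,d^{1-1/p}\ge\frac{(2\kappa+18)^{1/p}}{36e}\ge\frac{1+\kappa^{1/p}}{100}.\qedhere
$$
\end{proof}

\subsection{Upper bounds}\label{sUp}
For $p\le2$ the norm of $L^p_{2A}$ is continuous on $L^2(\R_+)$. By \eqref{cont}, it is therefore enough to prove the next two lemmas for regular potentials with $\sigma\le2A\kappa$.
\begin{Lem}\label{lUp1}
We have $C_1(\kappa)\le\kappa/8+2\sqrt\kappa+1$.
\end{Lem}
\begin{proof}
Put $\|c+\Lc\gamma\|_A=|c|+\|\gamma\|_{L^1_{2A}}$. This norm is submultiplicative. By the Cauchy--Schwarz inequality, $\|G\|_A\le\|G\|/(2\sqrt A)$ for $G\in H^2(\C_+)$. In view of \eqref{dirt}, it suffices to bound $\|u_1\tilde u_1\|_A+\|u_2\tilde u_2\|_A$ for each $x$.

We split $u_1$ into a bounded part and a part of small energy:
$$
u_1=\beta+\rho,\qquad\beta=\frac{1+T}2.
$$
By \eqref{basic} and \eqref{pl2}, we have $|\beta|\le1$, $\|\beta-1\|\le\sqrt E/2$, and $\|\rho\|\le\sqrt E/2$. Since $u_2=f_xu_1$, we can write
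\begin{align*}
u_1\tilde u_1&=1+\rho\tilde\rho+Y_1,& Y_1&=\beta\tilde\rho+\tilde\beta\rho+(\beta-1)\tilde\beta+(\tilde\beta-1),\\
u_2\tilde u_2&=(f_x\rho)(\tilde f_x\tilde\rho)+Y_2,& Y_2&=f_x\tilde f_x(\beta\tilde\rho+\tilde\beta\rho+\beta\tilde\beta).
\end{align*}
As $|f_x|\le1$, each of the products $\rho\tilde\rho$ and $(f_x\rho)(\tilde f_x\tilde\rho)$ has $\|\cdot\|_A$-norm at most $\sqrt{E\tilde E}/(16A)\le\kappa/16$. Next, $\|f_x\tilde f_x\|\le(\sqrt E+\sqrt{\tilde E})/2$ by \eqref{pl2}. Thus for $i=1,2$ we have
$$
\|Y_i\|\le\sqrt E+\sqrt{\tilde E}\le2\sqrt{A\kappa},
$$
so that $\|Y_i\|_A\le\sqrt\kappa$. Adding these bounds, we obtain the lemma.
\end{proof}

\begin{Lem}\label{lUp2}
For $1\le p\le2$ we have $C_p(\kappa)\le1+22\kappa^{1/p}$.
\end{Lem}
\begin{proof}
Let $A=1$. By Lemma \ref{lDir}, the linear operators $\K_1,\K_2$ in \eqref{dirt} have norms at most $\kappa$ on $L^1_2$. We will show that their norms on $L^2_2$ are at most $11\sqrt\kappa$. The Riesz--Thorin theorem then gives the bound $11\kappa^{1/p}$ on $L^p_2$, and the lemma follows from \eqref{dirt}.

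Take $h\in L^2_2$ and put $h_k=h\chi_{[k,k+1)}$. We have
\begin{align*}
\Lc(\K_1h_k)&=\int_k^{k+1}e^{2izx}h\,\bigl((u_1-1)\tilde u_1+(\tilde u_1-1)\bigr)\,dx,\\
\Lc(\K_2h_k)&=\int_k^{k+1}e^{2izx}h\,u_2\tilde u_2\,dx.
\end{align*}
On the line $y=1/2$, \eqref{basic} gives $\int_k^{k+1}|\tilde u_2|^2dx\le1/2$ and $\int_k^{k+1}|\tilde u_1|^2dx\le3/2$. So, on this line,
$$
|\Lc(\K_ih_k)|^2\le3\int_k^{k+1}e^{-2x}|h|^2\bigl(|u_1-1|^2+|u_2|^2+|\tilde u_1-1|^2\bigr)\,dx.
$$
We integrate in $\lambda$ and use \eqref{pl1}, recalling that $L^2$-norms of $H^2$-functions on horizontal lines decrease with the height. This yields
$$
\|e^{-t}\K_ih_k\|_{L^2}^2\le3\sigma\|e^{-x}h_k\|_{L^2}^2.
$$
Since $\K_ih_k$ vanishes on $[0,k]$ and $\sigma\le2\kappa$, it follows that
$$
\|e^{-2t}\K_ih\|_{L^2[n,n+1]}\le\sqrt{6\kappa}\sum_{k\le n}e^{k+1-n}\|h_k\|_{L^2_2}.
$$
By Young's inequality for sequences, the norm of $\K_i$ on $L^2_2$ is at most $\sqrt{6\kappa}\,e^2/(e-1)<11\sqrt\kappa$.
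\end{proof}

\subsection{Proof of Theorem \ref{tSharp}}
Theorem \ref{tMain} gives $c_p(\kappa)\ge e^{-\kappa}$ and $C_1(\kappa)\le1+\kappa$. Assertion $(a)$ now follows from Lemma \ref{lFlat}. Assertion $(b)$ follows from Lemmas \ref{lFlat}, \ref{lLow} and \ref{lUp1}, and assertion $(c)$ from Lemmas \ref{lLow} and \ref{lUp2}.\qed

\section{Estimates for Schur's algorithm}\label{s5}
In this section $z$ is a point of $\ov\D$, and $\kappa,\eta$ are as in Theorem \ref{tSchur}. We put $\ell=\log(1/\eta)\le\kappa$ and $\omega_n=\prod_{k<n}(1-|\alpha_k|^2)$. Note that $\sum|\alpha_n|^2\le\ell$ and $\omega_n\ge e^{-\kappa}$.

We use two classical facts from \cite{Sim05}. First, $\hat F(k)$ is a polynomial in $\alpha_0,\bar\alpha_0,\dots,\alpha_k,\bar\alpha_k$. Second, by Szeg\H{o}'s theorem, $\log\eta(F)$ is the mean value of $\log(1-|F|^2)$ over the unit circle $\T$. The second fact gives $\|F_n\|_{H^2}^2\le\ell$, and hence $\|F_n\|_r^2\le\kappa$.

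\subsection{Wall polynomials}
Define $a_0=1$, $b_0=0$, and
\begin{equation}\label{wall}
a_{n+1}=a_n+\alpha_nb_n,\qquad b_{n+1}=z(b_n+\bar\alpha_na_n).
\end{equation}
By induction, $a_n(0)=1$, $b_n(0)=0$, and $|a_n|^2-|b_n|^2\ge\omega_n$ in $\ov\D$, with equality on $\T$. So the function $U_n=1/(a_n+b_nF_n)$ is bounded and analytic in $\D$, and $U_n(0)=1$. Composing $n$ steps of Schur's algorithm, we get on $\T$
\begin{equation}\label{comp}
F=z^n\,\frac{\bar a_nF_n+\bar b_n}{b_nF_n+a_n}.
\end{equation}
This implies the discrete form of \eqref{real}:
\begin{equation}\label{reald}
u_1:=\omega_nU_n=\bar a_n-z^{-n}Fb_n,\qquad u_2:=\omega_nU_nF_n=-\bar b_n+z^{-n}Fa_n.
\end{equation}

\subsection{Proof of Theorem \ref{tSchur}}
We begin with the lower bound. Put $g=F-\tilde F$, write $[\,\cdot\,]_n$ for the $n$-th Taylor coefficient, and omit the index $n$ of the polynomials. By \eqref{reald}, on $\T$ we have
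\begin{align*}
(u_2\tilde a-a\tilde u_2)-\ov{(u_1\tilde b-b\tilde u_1)}&=z^{-n}ga\tilde a+\ov{z^{-n}gb\tilde b},\\
(u_1\tilde a+b\tilde u_2)-\ov{(u_2\tilde b+a\tilde u_1)}&=-z^{-n}gb\tilde a-\ov{z^{-n}ga\tilde b}.
\end{align*}
The expressions in parentheses are bounded analytic functions. Taking mean values over $\T$, we get
$$
\omega_n\alpha_n-\tilde\omega_n\tilde\alpha_n=[ga\tilde a]_n+\ov{[gb\tilde b]_n},\qquad\omega_n-\tilde\omega_n=-[gb\tilde a]_n-\ov{[ga\tilde b]_n}.
$$
Consequently,
\begin{equation}\label{dinv}
\tilde\omega_n|\alpha_n-\tilde\alpha_n|\le|[ga\tilde a]_n|+|[gb\tilde b]_n|+|\alpha_n|\bigl(|[gb\tilde a]_n|+|[ga\tilde b]_n|\bigr).
\end{equation}

Let $\mathsf a_n,\mathsf b_n$ solve \eqref{wall} with $|\alpha_k|$ in place of $\alpha_k$. They majorize $a_n,b_n$ coefficientwise, and the coefficients of $\mathsf a_n$ increase with $n$. Thus $\mathsf b_n$ is majorized by $\mathsf a_n\pi_n$, where $\pi_n=\sum_{j=1}^n|\alpha_{n-j}|z^j$. It follows that the series $\mathsf a=\lim\mathsf a_n$ satisfies
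$$
\mathsf a(r)\le\prod_n\bigl(1+|\alpha_n|\pi_n(r)\bigr)\le\exp\Bigl(\sum_{j\ge1}r^j\sum_{n\ge j}|\alpha_n\alpha_{n-j}|\Bigr)\le e^\kappa.
$$
By the Cauchy--Schwarz inequality, all coefficients of $\pi_n\tilde\pi_n$, $|\alpha_n|\pi_n$ and $|\alpha_n|\tilde\pi_n$ are at most $\ell$. Put $\mathsf g=\sum|\hat g(k)|z^k$. Then \eqref{dinv} gives
$$
|\alpha_n-\tilde\alpha_n|\le e^\kappa\Bigl[\mathsf g\,\mathsf a\,\tilde{\mathsf a}\Bigl(1+\frac{3\ell}{1-z}\Bigr)\Bigr]_n.
$$
Multiplying by $r^n$ and summing over $n$, we obtain the lower bound.

We turn to the upper bound. Join $\alpha$ and $\tilde\alpha$ by a line segment. The function $\log(1-|\cdot|^2)$ is concave, so the Schur functions along this segment satisfy $\eta(\cdot)\ge\eta$. It is therefore enough to show that, at each point of the segment, the derivative $\dot F$ of $F$ corresponding to a variation $\dot\alpha_n$ of a single coefficient satisfies
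\begin{equation}\label{der}
\|\dot F\|_r\le e^\kappa(1+2\kappa)\bigl(1+\sqrt{\kappa/2}\bigr)^2r^n|\dot\alpha_n|.
\end{equation}
Differentiating \eqref{comp} and $F_n=(\alpha_n+zF_{n+1})/(1+\bar\alpha_nzF_{n+1})$, we find
$$
\dot F=z^n\omega_nU_n^2\,\frac{\dot\alpha_n(1-\bar\alpha_nF_n)-\ov{\dot\alpha_n}\,F_n(F_n-\alpha_n)}{1-|\alpha_n|^2}.
$$
The norm $\|\cdot\|_r$ is submultiplicative, and both $|\alpha_n|$ and $\|F_n-\alpha_n\|_r$ are at most $\|F_n\|_r\le\sqrt\kappa$. So the norm of the fraction is at most $e^\kappa(1+2\kappa)|\dot\alpha_n|$. Next, on $\T$ we have
$$
\omega_n|U_n|^2\le\frac{|a_n|^2-|b_nF_n|^2}{|a_n+b_nF_n|^2}=\Re\frac{a_n-b_nF_n}{a_n+b_nF_n},
$$
and the right-hand side has mean value $1$. Hence $\omega_n\|U_n-1\|_{H^2}^2\le1-\omega_n\le\ell$, and
$$
\sqrt{\omega_n}\,\|U_n\|_r\le1+\sqrt{\frac{\ell r^2}{1-r^2}}\le1+\sqrt{\kappa/2}.
$$
This proves \eqref{der} and the theorem.\qed

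\end{document}
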